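\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\expec}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vep}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Seg}{\mathsf{Seg}}
\newcommand{\Con}{\mathsf{Con}}
\newcommand{\Dis}{\mathsf{Dis}}

\title{Linking the offended voter model to percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the offended voter model, an edge between two disagreeing vertices transmits an opinion with probability $q$ and is deleted otherwise. Although the deletions are steered by the opinions, we show that the graph stays close to an independent bond percolation of the initial graph, with a retention probability that is an explicit functional of the opinion density. The link holds on any expander, for any $q$, and can be followed until the mean degree is a large multiple of $1/q$. We use it to identify the limiting probabilities of consensus and segregation, which proves three conjectures of Eichhorn, Hermann and Seiler. On the complete graph with $n$ vertices we further show that segregation leaves of order $\min\{n^2,n/q\}$ edges when $q$ stays away from $1$, and that for small $q$ it produces two opposing communities that cover almost all vertices. The proof couples the ancestral lines of the opinions to random walks on a static graph, up to the first time they cross an edge that may have been deleted.

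\medskip\noindent
\emph{Key words.} Voter model, co-evolving graph, random walk, coupling, percolation.\\
\emph{MSC2020.} 60K35, 05C80, 05C81.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\paragraph{Target.}
This paper is about the \emph{offended voter model} of Gil and Zanette \cite{GZ}, in which two neighbours who disagree either settle on a common opinion or break their link for good. Neither the opinions nor the graph evolve autonomously. Eichhorn, Hermann and Seiler \cite{EHS} began the rigorous study of the model and conjectured the limiting probabilities of its outcomes. We prove these conjectures, and we determine how many edges survive. Both results follow from the fact that the feedback can be summarised by a \emph{single clock}:
\begin{equation}
\label{link}
G_t \approx \text{percolation on $G_0$ with parameter } \e^{-\Lambda(t)},
\qquad \Lambda(t)=\int_0^t 2u_s(1-u_s)\,\dd s.
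\end{equation}
Here $G_t$ is the graph and $u_t$ is the density of opinion $1$ at time $t$. Theorem~\ref{thm:main} gives the precise meaning of \eqref{link}.

\paragraph{Innovative aspects.}
We start from an idea of Avena, G\"ulda\c{s}, van der Hofstad, den Hollander and Nagy \cite{AGHHN}. A walk on a changing graph can be replaced by a walk on a static graph until it first uses an edge that has changed, and this time can be controlled even when the changes respond to the state of the system. We apply the idea to the ancestral lines of the opinions, for which the usual duality is destroyed by the feedback. Two further ingredients are needed. The first is to feed the resulting estimate \emph{back into the graph}: every edge carries an exponential lifetime, and we show that almost all edges use up their lifetimes at the same speed. The second is a scheme that still works at \emph{bounded degrees}, where some vertices do not mix at all. The errors they cause grow by a power of the degree per unit of time, but they are created at a stretched-exponentially small rate.

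\subsection{Model and notation}

Let $G_0$ be a simple graph on a set $V$ of $n\geq2$ vertices, with $m$ edges and maximal degree $d$, and let $\sigma_0\in\{0,1\}^V$ be the initial opinions. We identify a graph with its set of edges, and write $\partial_G(S)$ for the number of edges of $G$ between $S$ and $V\setminus S$. An edge is \emph{discordant} when its endpoints disagree.

Fix $q\in(0,1)$. At each step a discordant edge is drawn uniformly at random. With probability $q$ one of its endpoints, chosen by a fair coin, copies the other (a \emph{vote}). With probability $1-q$ the edge is \emph{deleted}. The chain stops in a state $(G_\infty,\sigma_\infty)$ without discordant edges. We write $N$ for the total number of votes.

\begin{definition}[Outcomes]
\emph{Segregation}, written $\Seg$, is the event that both opinions occur in $\sigma_\infty$. Its complement splits into \emph{connected consensus} $\Con$ and \emph{disconnected consensus} $\Dis$, according to whether $G_\infty$ is connected or not.
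\end{definition}

We run the chain in continuous time. A discordant edge is deleted at rate $1$, and each of its endpoints copies the other at rate
\begin{equation}
a=\frac{q}{2(1-q)}.
\end{equation}
The state at time $t$ is $(G_t,\sigma_t)$, the density of opinion $1$ is $u_t$, and the number of discordant edges is $D_t$. The deletions are realised as follows.

\begin{definition}[Lifetime and age]
\label{def:age}
Give the edges of $G_0$ independent exponential \emph{lifetimes} $\omega_e$ with mean $1$. For $e=\{x,y\}\in G_0$, put $\chi_e(t)=1\{\sigma_t(x)\neq\sigma_t(y)\}$ and define the \emph{age} $\ell_e(t)=\int_0^t\chi_e(s)\,\dd s$. The age is defined for all $t$, also after $e$ has been deleted. Set
\begin{equation}
G_t=\{e\in G_0\colon\,\omega_e>\ell_e(t)\},\qquad
G^{[r]}=\{e\in G_0\colon\,\omega_e>r\},\quad r\in\mathbb{R}.
\end{equation}
\end{definition}

For $r\geq0$, the graph $G^{[r]}$ is bond percolation on $G_0$ with parameter $\e^{-r}$. In asymptotic statements $G_0$, $\sigma_0$ and $q$ may depend on $n$, and whp means with probability tending to $1$ as $n\to\infty$.

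\subsection{Percolation for general initial graphs}

With $\Lambda$ as in \eqref{link}, define for $j\in\N_0$
\begin{equation}
L_j=d\,\e^{-\Lambda(j)},\qquad \mu_j=(a\wedge1)L_j.
\end{equation}
Thus $L_j$ is the scale of the degrees predicted by \eqref{link}. Given $\vep\in(0,\tfrac12)$ and $K\geq1$, put
\begin{equation}
\zeta=\inf\{t\geq0\colon\,u_t\notin[\vep,1-\vep]\},\qquad
j^*=\min\{j\in\N_0\colon\,\mu_j<K\text{ or }j\geq\zeta\}.
\end{equation}

\begin{theorem}[Link with percolation]
\label{thm:main}
Subject to Condition~\ref{cond:exp} below, there is a $\delta=\delta(K,\vep,\gamma)$, tending to $0$ as $K\to\infty$, such that for all $n$, $q$ and $\sigma_0$ the following holds with probability at least $1-\delta$. For every $j\leq j^*$ there is a set of edges $B_j$, with $B_0=\emptyset$ and
\begin{equation}
\label{Bbound}
|B_j|\leq 2nL_j\exp\big(-\mu_j^{1/9}\big),
\end{equation}
such that, for all $t\geq j$,
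\begin{equation}
\label{sandwich}
G^{[\Lambda(j)+\delta+t-j]}\setminus B_j\;\subseteq\;G_t\;\subseteq\;G^{[\Lambda(j)-\delta]}\cup B_j.
\end{equation}
\end{theorem}

\noindent
Condition~\ref{cond:exp} says that $G_0$ is an expander with constant $\gamma$. It holds for the complete graph, and for all graphs whose minimal degree is at least $(\tfrac12+\gamma)n$.

\subsection{Application to the absorbing state}

Let $W$ be a standard Brownian motion started at $u\in(0,1)$, and let $T$ be its hitting time of $\{0,1\}$.

\begin{theorem}[Scaling of the outcome]
\label{thm:outcome}
Suppose that $d\to\infty$, $u_0\to u\in(0,1)$ and
\begin{equation}
\theta_n=\frac{q}{1-q}\,\frac{m}{n^2}\to\theta\in[0,\infty].
\end{equation}
Subject to Condition~\ref{cond:exp}, the following hold:
\begin{itemize}
\item[{\rm(A)}] $(N/n^2,u_\infty)$ converges in distribution to $(\theta\wedge T,W_{\theta\wedge T})$.
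\item[{\rm(B)}] If $d/\log n\to\infty$, then
\begin{equation}
\prob(\Seg)\to\prob(T>\theta),\qquad\prob(\Con)\to\prob(T\leq\theta),\qquad\prob(\Dis)\to0.
\end{equation}
\end{itemize}
\end{theorem}

The classical series for the law of $T$ turns this into an explicit trichotomy.

\begin{corollary}[Outcome on the complete graph]
\label{cor:complete}
Let $G_0$ be the complete graph, and suppose that $u_0\to u\in(0,1)$ and $q\to q_*$. Then $\prob(\Dis)\to0$, and:
\begin{itemize}
\item[{\rm(1)}] If $q_*=0$, then $\prob(\Seg)\to1$.
\item[{\rm(2)}] If $q_*\in(0,1)$, then
\begin{equation}
\prob(\Seg)\to\frac4\pi\sum_{k=0}^\infty\frac{\sin((2k+1)\pi u)}{2k+1}
\exp\Big(-\frac{(2k+1)^2\pi^2\,q_*}{4(1-q_*)}\Big)\in(0,1).
\end{equation}
\item[{\rm(3)}] If $q_*=1$, then $\prob(\Con)\to1$.
\end{itemize}
\end{corollary}

Theorem~\ref{thm:outcome} needs \eqref{link} only while a positive fraction of the edges is present. The next result uses it over the entire range of degrees.

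\begin{theorem}[Scaling of the final graph]
\label{thm:final}
Let $G_0$ be the complete graph, and suppose that $u_0\to u\in(0,1)$ and $q\to q_*\in[0,1)$. Put $M_n=\min\{n^2,n/q\}$. For every $\rho>0$ the following hold:
\begin{itemize}
\item[{\rm(A)}] There is a $C<\infty$ such that
\begin{equation}
\limsup_{n\to\infty}\prob\big(\Seg\cap\{|G_\infty|\notin[M_n/C,\,CM_n]\}\big)\leq\rho.
\end{equation}
\item[{\rm(B)}] There is a $q_0=q_0(\rho,u)>0$ with the following property. If $q_*<q_0$, then for large $n$, with probability at least $1-\rho$, the graph $G_\infty$ has a component with opinion $1$ and a component with opinion $0$ whose sizes are within $\rho n$ of $un$ and $(1-u)n$, respectively.
\end{itemize}
\end{theorem}

\subsection{Discussion}

{\bf 1.}
For $u=\tfrac12$ and fixed $q$, the statements $\prob(\Dis)\to0$ and Corollary~\ref{cor:complete}(2) are Conjectures 4.1 and 4.2 of \cite{EHS}. Their Conjecture 4.3 asserts that on sufficiently dense graphs connected consensus has positive limiting probability for fixed $q$, and occurs whp when $q\to1$. Theorem~\ref{thm:outcome}(B) proves this for all expanders with $d$ of order $n$. Corollary~\ref{cor:complete}(1) was already proved in \cite{EHS}.

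\medskip\noindent
{\bf 2.}
The edges pay for about $\theta n^2$ votes. Theorem~\ref{thm:outcome} says that this \emph{budget} is spent in full unless one opinion first becomes negligible. The initial graph enters the limit only through its number of edges. On sparser expanders the crossover from segregation to consensus therefore takes place when $(1-q)/q$ is of order $d/n$.

\medskip\noindent
{\bf 3.}
When the degrees are of order $L$, an ancestral line makes about $aL$ steps per unit of time. The chance that it meets a deleted edge within time $w$ is therefore at most of order $aLw^2$. This is the quadratic law behind the Gaussian mixing profiles in \cite{AGHHN}. While $aL$ is large the line can mix before this happens, which corresponds to the regime of \emph{slow} dynamics in that paper. The two time scales merge when $aL$ is of order $1$, and Theorem~\ref{thm:final}(A) shows that the process then stops after losing at most a further constant factor of its edges.

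\medskip\noindent
{\bf 4.}
Some expansion is necessary. Two cliques with opposite opinions, joined by one edge, are separated at the first step with probability $1-q$.

\medskip\noindent
{\bf 5.}
We do not identify the limit of $|G_\infty|/M_n$, nor the number of large components when $q$ is close to $1$. The monotonicity in $q$ proposed in \cite[Conjecture 4.4]{EHS} follows from our results only in the limit $n\to\infty$.

\subsection{Previous work}

The model was introduced and simulated in \cite{GZ}. To our knowledge, the strongest rigorous results so far are those in \cite{EHS}. There the budget argument, recalled in Section~\ref{ss:count}, gives a lower bound on $\prob(\Seg)$. On the complete graph, it is also shown that the minority becomes small with positive probability, and that connected consensus occurs whp when $1-q$ decays like a power of $n$. For fixed $q$ it was not known that $\prob(\Con)$ stays away from $0$. The heuristic that edges are deleted almost uniformly is formulated in \cite{EHS} and underlies their consensus theorem. Their simulations indicate that segregation leaves a linear number of edges and can produce two macroscopic components, as in Theorem~\ref{thm:final}.

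In the related models of Holme and Newman \cite{HN} and Durrett et al.\ \cite{D}, discordant edges are rewired instead of deleted. Basu and Sly \cite{BS} proved a phase transition for such models on dense graphs (see also \cite{BDZ}). They too let the opinions mix over periods in which the graph changes little, and use this to keep the graph regular. The stubborn vertices in our Section~\ref{ss:final} are a variant of a device in their paper. Rewiring preserves the number of edges, whereas here the degrees fall through all scales and no fresh edges arrive to repair earlier damage. Other rigorous work treats voter models on graphs that evolve autonomously \cite{ABHHQ}, or co-evolution in the dense limit \cite{AHR}.

The comparison of static and dynamic walks by means of the first crossing of a modified edge was developed for the dynamic configuration model in \cite{AGHH}. It was extended in \cite{AGHHN} to rewirings that depend on the position of the walk. In those papers a rewired edge sends the walk to a uniform location. Deleted edges offer no such help, so our walks have to mix before the first crossing.

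\subsection{Outline}

Section~\ref{sec:setup} constructs the process and two random walks attached to it. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Theorems~\ref{thm:outcome} and \ref{thm:final} in Section~\ref{sec:appl}. Two estimates for static graphs are derived in Appendices~\ref{appA} and \ref{appB}.

\section{Graph dynamics and random walks}
\label{sec:setup}

Section~\ref{ss:dyn} gives the graphical construction. Section~\ref{ss:rw} introduces the walk that traces opinions back in time, and Section~\ref{ss:count} the walk that counts them.

\subsection{Graph dynamics}
\label{ss:dyn}

Attach to each ordered pair $(x,y)$ with $\{x,y\}\in G_0$ a Poisson clock of rate $a$, independently of the other clocks and of the lifetimes. When it rings and the edge is present, $x$ takes the opinion of $y$. Since the lifetimes are exponential, this rule and Definition~\ref{def:age} produce the Markov chain described in the introduction. Let $(\F_t)_{t\geq0}$ be the natural filtration of this chain. The graphs $G^{[r]}$ are not adapted to it, and we never condition on them.

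\subsection{Static random walk}
\label{ss:rw}

On a fixed graph $G$, consider the walk that jumps along each incident edge at rate $a$. Its transition kernel $P^G_w$ at time $w$ is symmetric, hence doubly stochastic. The expected number of jumps up to time $w$, starting from $x$, is
\begin{equation}
J^G_w(x)=a\int_0^w(P^G_v\deg_G)(x)\,\dd v.
\end{equation}

\subsection{Votes and deletions}
\label{ss:count}

The following representation is taken from \cite{EHS}. The successive steps are votes or deletions in an i.i.d.\ manner, and each vote changes the number of $1$'s by an independent fair sign. Extend both sequences beyond absorption. Let $(Y_k)_{k\geq0}$ be the resulting simple random walk, started at $nu_0$, and let $R(k)$ be the number of votes before the $k$-th deletion. Write $T_n$ for the hitting time of $\{0,n\}$ by $Y$, and $T_n^\vep$ for its exit time from $[\vep n,(1-\vep)n]$. Then
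\begin{equation}
\label{budget}
N\leq R(m)\wedge T_n,\qquad u_\infty=Y_N/n.
\end{equation}
The variable $R(k)$ is a sum of $k$ i.i.d.\ terms with mean $2a$ and variance $2a(1+2a)$, and $\theta_n=2am/n^2$. Under the assumptions of Theorem~\ref{thm:outcome} it follows that
\begin{equation}
\label{lln}
R(\lceil cm\rceil)/n^2\to c\,\theta\quad\text{in probability},\qquad c\in(0,1].
\end{equation}
By Donsker's theorem, $(Y_{\lfloor n^2\cdot\rfloor}/n,\,T_n/n^2,\,T_n^\vep/n^2)$ converges in distribution to $(W,T,T^\vep)$ when $\vep<u\wedge(1-u)$. Here $T^\vep$ is the exit time of $W$ from $[\vep,1-\vep]$, and $T^\vep\uparrow T$ as $\vep\downarrow0$.

\section{Proof of the main theorem}
\label{sec:main}

Section~\ref{ss:reg} states the condition on $G_0$ and the two static estimates. Section~\ref{ss:coupling} contains the coupling. Section~\ref{ss:dev} defines the sets $B_j$, Section~\ref{ss:fail} bounds their growth over one unit of time, and Section~\ref{ss:link} closes the induction. Throughout, $C$ denotes constants that depend only on $\gamma$, and $K$ is large in terms of $\vep$ and $\gamma$. For smaller $K$ we may take $\delta=1$.

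\subsection{Regularity conditions}
\label{ss:reg}

\begin{condition}[Expansion]
\label{cond:exp}
There is a $\gamma\in(0,1]$, not depending on $n$, such that $\partial_{G_0}(S)\geq\gamma d|S|$ for all $S\subseteq V$ with $|S|\leq n/2$.
\end{condition}

\noindent
Taking singletons, we get $\gamma dn/2\leq m\leq dn/2$. Percolation inherits the expansion, except on very small sets.

\begin{lemma}[Regularity of percolation]
\label{lem:perc}
Let $r\in\N_0$ be such that $L=d\e^{-r}\geq32/\gamma$, and put $\eta=\e^{-\gamma L/32}$. With probability at least $1-3\e^{-\gamma L/16}$:
\begin{itemize}
\item[{\rm(P1)}] $\partial_{G^{[r]}}(S)\geq\tfrac12\gamma L|S|$ whenever $\eta n\leq|S|\leq n/2$.
\item[{\rm(P2)}] $\sum_{x}(\deg_{G^{[r]}}(x)-3L)_+\leq\eta n$.
\end{itemize}
\end{lemma}

\noindent
Let $\mathcal{P}$ be the event that (P1) and (P2) hold for all $r\in\N_0$ with $d\e^{-r}\geq K/50$. These values of $d\e^{-r}$ form a geometric progression, so $\prob(\mathcal{P})\to1$ as $K\to\infty$, uniformly in $G_0$.

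\begin{lemma}[Static mixing with a defect]
\label{lem:mix}
Let $G$ be a graph on $V$, and let $A\geq1$, $L>0$ and $b\geq0$ be such that
\begin{equation}
\label{defect}
\sum_x(\deg_G(x)-AL)_+\leq ALb,\qquad
L|S|\leq A\big(\partial_G(S)+Lb\big)\quad\text{for all }|S|\leq n/2.
\end{equation}
Then, for every $\sigma\in\{0,1\}^V$ with density $\bar\sigma$ and every $w\geq0$,
\begin{equation}
\sum_x\big(P^G_w\sigma(x)-\bar\sigma\big)^2\leq n\exp\big(-awL/(6A^3)\big)+6A^3b.
\end{equation}
\end{lemma}

\subsection{Coupling of dynamic and static ancestral lines}
\label{ss:coupling}

\begin{lemma}[Coupling estimate]
\label{lem:coupling}
Start the process from any simple graph $G$ and any $\sigma\in\{0,1\}^V$. Let $w>0$ and $f=P^G_w\sigma$. Then, for all $x\neq y$,
\begin{equation}
\Big|\prob\big(\sigma_w(x)\neq\sigma_w(y)\big)-\big[f(x)+f(y)-2f(x)f(y)\big]\Big|
\leq w\big[J^G_w(x)+J^G_w(y)\big]+2aw.
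\end{equation}
\end{lemma}

\begin{proof}
Define a path $X^x$ by starting at $x$ at time $w$ and running backwards in time. When the path is at $z$ and meets a ring of a clock $(z,z')$ with $\{z,z'\}\in G$, it jumps to $z'$, whether or not this edge has been deleted. This is the ancestral line of the static voter model \cite{HL}. It has the law of the walk in Section~\ref{ss:rw}, and it depends only on the clocks.

Call an edge \emph{fragile} when its lifetime is at most $w$. Ages grow at speed at most $1$, so only fragile edges can be deleted by time $w$. Let $\tau_x$ be the first backward time at which $X^x$ crosses a fragile edge. Each edge is fragile with probability at most $w$, independently of the clocks. Hence
\begin{equation}
\prob(\tau_x\leq w)\leq wJ^G_w(x).
\end{equation}
On $\{\tau_x>w\}$, every jump of $X^x$ uses an edge that is present, and so it is a true act of copying. Between two jumps the vertex occupied by the path cannot change its opinion. Therefore $\sigma_w(x)=\sigma(X^x_w)$ on this event, and likewise for $y$.

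The paths $X^x$ and $X^y$ move independently until they meet. Since $G$ is simple, they meet at rate at most $2a$. They can thus be coupled to two independent walks, with an error probability of at most $2aw$. Independent walks end at different opinions with probability $f(x)+f(y)-2f(x)f(y)$.
\end{proof}

\subsection{Deviating edges}
\label{ss:dev}

We call the interval $[j,j+1]$ \emph{stage} $j$. Always $\Lambda(j+1)-\Lambda(j)\leq\tfrac12$, and this increment is at least $\vep$ when $j+1<j^*$. In particular, $j^*$ is finite, and
\begin{equation}
\label{geom}
\mu_j\geq K\e^{\vep(j^*-1-j)}\quad\text{for }j<j^*,\qquad\mu_{j^*}\geq K/2\quad\text{if }j^*\geq1.
\end{equation}

\begin{definition}[Deviating edges]
An edge $e\in G_j$ \emph{deviates} in stage $j$ when
\begin{equation}
\big|[\ell_e(j+1)-\ell_e(j)]-[\Lambda(j+1)-\Lambda(j)]\big|>\mu_j^{-1/8}.
\end{equation}
Let $B_j$ be the set of edges that deviate in one of the stages $0,\dots,j-1$, and put $\Delta_j=\sum_{i<j}\mu_i^{-1/8}$.
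\end{definition}

By \eqref{geom}, for $j\leq j^*$ and $K$ large,
\begin{equation}
\label{Delta}
\Delta_j\leq\frac{K^{-1/8}}{1-\e^{-\vep/8}}\leq1.
\end{equation}

\begin{lemma}[Sandwich]
\label{lem:sandwich}
For all $j\in\N_0$ and $t\geq j$, \eqref{sandwich} holds with $\Delta_j$ in place of $\delta$.
\end{lemma}

\begin{proof}
Let $e\notin B_j$. If $e\in G_t$, then $e\in G_i$ for all $i\leq j$, so $\omega_e>\ell_e(j)\geq\Lambda(j)-\Delta_j$. Conversely, suppose that $\omega_e>\Lambda(j)+\Delta_j+t-j$. Induction on $i\leq j$ gives $\ell_e(i)\leq\Lambda(i)+\Delta_i$ and $e\in G_i$. Hence $\ell_e(t)\leq\ell_e(j)+t-j<\omega_e$.
\end{proof}

For $j\leq j^*$, put $r_+=\lceil\Lambda(j)\rceil+2$ and $r_-=(\lfloor\Lambda(j)\rfloor-1)\vee0$. Lemma~\ref{lem:sandwich} and \eqref{Delta} give
\begin{equation}
\label{rpm}
G^{[r_+]}\setminus B_j\subseteq G_s\subseteq G^{[r_-]}\cup B_j\quad\text{for }s\in[j,j+1],\qquad
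\e^{-3}L_j\leq d\e^{-r_\pm}\leq\e^2L_j.
\end{equation}

\subsection{Failures in the coupling}
\label{ss:fail}

Fix a stage $j$ and work on the event $\{j<j^*\}\in\F_j$. Abbreviate $L=L_j$ and $\mu=\mu_j\geq K$. We apply Lemma~\ref{lem:coupling} over windows of length
\begin{equation}
\label{w}
w=\frac{\mu^{1/4}}{aL},\qquad\text{for which}\qquad w\leq\mu^{-3/4},\quad aw\leq\mu^{-3/4}.
\end{equation}
An edge can deviate for two reasons: an endpoint may be badly placed for too long, or the age may fluctuate.

\begin{definition}[Exceptional vertices and noisy edges]
A vertex $x$ is \emph{atypical} at time $s$ when
\begin{equation}
|P^{G_s}_w\sigma_s(x)-u_s|>\mu^{-1/4}\qquad\text{or}\qquad J^{G_s}_w(x)>\mu^{1/2}.
\end{equation}
It is \emph{exceptional} when the set of $s\in[j,j+1]$ at which it is atypical has Lebesgue measure larger than $\mu^{-1/4}$. An edge $e\in G_j$ is \emph{noisy} when $|\Xi_e|>\mu^{-1/4}$, where
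\begin{equation}
\Xi_e=\int_j^{j+1}\xi_e(s)\,\dd s,\qquad\xi_e(s)=\chi_e(s+w)-\expec[\chi_e(s+w)\mid\F_s].
\end{equation}
\end{definition}

\begin{lemma}[Causes of deviation]
\label{lem:causes}
An edge that deviates in stage $j$ is noisy or has an exceptional endpoint.
\end{lemma}

\begin{proof}
Suppose that neither endpoint of $e$ is atypical at time $s$. The function $(f,g)\mapsto f+g-2fg$ is $1$-Lipschitz in each variable on $[0,1]^2$. By the Markov property, Lemma~\ref{lem:coupling} and \eqref{w},
\begin{equation}
\big|\expec[\chi_e(s+w)\mid\F_s]-2u_s(1-u_s)\big|\leq2\mu^{-1/4}+2w\mu^{1/2}+2aw\leq6\mu^{-1/4}.
\end{equation}
At all other times the left-hand side is at most $1$. Moreover, $\int_j^{j+1}\chi_e(s+w)\,\dd s$ differs from $\ell_e(j+1)-\ell_e(j)$ by at most $w$. If $e$ is not noisy and has no exceptional endpoint, then the increments of $\ell_e$ and $\Lambda$ therefore differ by at most $w+(1+6+2)\mu^{-1/4}\leq\mu^{-1/8}$.
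\end{proof}

Let $\mathcal{N}$ be the event that, in every stage $j<j^*$, at most $\exp(-\tfrac12\mu_j^{1/8})\,|G_j|$ edges are noisy.

\begin{lemma}[Few noisy edges]
\label{lem:noise}
$\prob(\mathcal{N})\to1$ as $K\to\infty$, uniformly in $G_0$, $q$ and $\sigma_0$.
\end{lemma}

\begin{proof}
Condition on $\F_j$, which determines $w$. Write $\Xi_e=\int_0^w\Sigma_v\,\dd v$, where $\Sigma_v$ is the sum of $\xi_e(j+v+kw)$ over all $k\in\N_0$ with $v+kw\leq1$. For fixed $v$, this is a sum of at most $2/w$ martingale differences bounded by $1$. Hoeffding's lemma gives $\expec[\exp(\sqrt w\,|\Sigma_v|)\mid\F_j]\leq2\e$. By Jensen's inequality,
\begin{equation}
\expec\big[\exp(|\Xi_e|/\sqrt w)\mid\F_j\big]\leq\frac1w\int_0^w\expec\big[\exp(\sqrt w\,|\Sigma_v|)\mid\F_j\big]\,\dd v\leq2\e.
\end{equation}
Since $\sqrt w\leq\mu^{-3/8}$, each edge is noisy with conditional probability at most $6\exp(-\mu^{1/8})$. By Markov's inequality, stage $j$ violates $\mathcal{N}$ with conditional probability at most $6\exp(-\tfrac12\mu^{1/8})$. Summing over the stages and using \eqref{geom}, we get
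\begin{equation}
\prob(\mathcal{N}^c)\leq\expec\Big[\sum_{j<j^*}6\exp\big(-\tfrac12\mu_j^{1/8}\big)\Big]
\leq\sum_{i\geq0}6\exp\big(-\tfrac12(K\e^{\vep i})^{1/8}\big).\qedhere
\end{equation}
\end{proof}

\begin{lemma}[Growth over one stage]
\label{lem:stage}
On $\mathcal{P}\cap\mathcal{N}$, for every $j<j^*$,
\begin{equation}
|B_{j+1}|\leq\mu_j\Big(|B_j|+nL_j\exp\big(-\tfrac12\mu_j^{1/8}\big)\Big).
\end{equation}
\end{lemma}

\begin{proof}
Put $A=41/\gamma$ and $b=n\e^{-\gamma L/700}+|B_j|/L$. Let $s\in[j,j+1]$. Combine \eqref{rpm} with (P2) for $r_-$ and (P1) for $r_+$. Since $3\e^2<41$, $2\e^3<41$ and $32\e^3<700$, we find that $G_s$ satisfies \eqref{defect}. Note that this uses $B_j$ only, and not the edges that deviate during the present stage.

By Lemma~\ref{lem:mix} and $awL=\mu^{1/4}$, at most $C\mu^{1/2}(n\e^{-\mu^{1/4}/C}+b)$ vertices satisfy $|P^{G_s}_w\sigma_s(x)-u_s|>\mu^{-1/4}$. Next,
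\begin{equation}
J^{G_s}_w(x)\leq A\mu^{1/4}+a\int_0^wP^{G_s}_v\big[(\deg_{G_s}-AL)_+\big](x)\,\dd v.
\end{equation}
The first term is at most $\tfrac12\mu^{1/2}$. By double stochasticity and \eqref{defect}, the second term sums over $x$ to at most $A\mu^{1/4}b$. Hence at most $2Ab$ vertices satisfy $J^{G_s}_w(x)>\mu^{1/2}$. Integrating over $s$, we conclude that the number of exceptional vertices is at most
\begin{equation}
C\mu^{3/4}\big(n\e^{-\mu^{1/4}/C}+b\big).
\end{equation}
By \eqref{defect}, any $k$ vertices meet at most $AL(k+b)$ edges of $G_j$. In particular, $|G_j|\leq AL(n+b)$.Lemma~\ref{lem:causes} now bounds the number of edges that deviate in stage $j$ by
\begin{equation}
C\mu^{3/4}\big(nL\e^{-\mu^{1/4}/C}+Lb\big)+AnL\exp\big(-\tfrac12\mu^{1/8}\big).
\end{equation}
Since $L\geq\mu$, we have $Lb\leq nL\e^{-\gamma\mu/700}+|B_j|$. The claim follows because $\mu\geq K$ is large.
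\end{proof}

\subsection{Link between dynamic graph and percolation}
\label{ss:link}

We show by induction that, on $\mathcal{P}\cap\mathcal{N}$,
\begin{equation}
\label{ind}
|B_{j+1}|\leq nL_j\exp\big(-\mu_j^{1/9}\big),\qquad j<j^*.
\end{equation}
For $1\leq j<j^*$ we have $L_{j-1}\leq2L_j$ and $\mu_{j-1}\geq\e^{\vep}\mu_j$. The induction hypothesis therefore gives $|B_j|\leq2nL_j\exp(-\e^{\vep/9}\mu_j^{1/9})$. The same bound is trivial for $j=0$. By Lemma~\ref{lem:stage},
\begin{equation}
\frac{|B_{j+1}|}{nL_j}\leq\mu_j\Big[2\exp\big(-\e^{\vep/9}\mu_j^{1/9}\big)+\exp\big(-\tfrac12\mu_j^{1/8}\big)\Big]\leq\exp\big(-\mu_j^{1/9}\big),
\end{equation}
because $\mu_j\geq K$ is large. This proves \eqref{ind}. Since $L_j\leq2L_{j+1}$ and $\mu_j\geq\mu_{j+1}$, \eqref{Bbound} follows. Lemma~\ref{lem:sandwich} gives \eqref{sandwich} as soon as $\delta$ exceeds the middle term of \eqref{Delta}. Taking $\delta$ to also exceed $\prob(\mathcal{P}^c)+\prob(\mathcal{N}^c)$, we obtain Theorem~\ref{thm:main}. \qed

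\section{The absorbing state}
\label{sec:appl}

Sections~\ref{ss:dens} and \ref{ss:cons} prove the two parts of Theorem~\ref{thm:outcome}. Section~\ref{ss:final} proves Theorem~\ref{thm:final}. Corollary~\ref{cor:complete} is the special case $\theta=q_*/(2(1-q_*))$ of Theorem~\ref{thm:outcome}(B).

\subsection{Final density}
\label{ss:dens}

If $\theta=0$, then both parts of Theorem~\ref{thm:outcome} follow from \eqref{budget} and \eqref{lln}. So let $\theta>0$. Then
\begin{equation}
\label{ad}
ad\geq2am/n=\theta_nn,
\end{equation}
and hence $\mu_0\to\infty$. Fix $h\in(0,1)$ and $\vep<u\wedge(1-u)$, and apply Theorem~\ref{thm:main} with $K=h\mu_0/4$. Its conclusion holds whp, with $\delta\to0$. By \eqref{Bbound} and \eqref{geom}, $|B_{j^*}|=o(dn)=o(m)$.

Put $R_h=R(\lceil(1-h)m\rceil)$. Suppose that $\zeta>j^*$. Then $\mu_{j^*}<K$, that is, $\Lambda(j^*)>\log(4/h)$. By \eqref{sandwich} and the law of large numbers, whp
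\begin{equation}
|G_{j^*}|\leq\big|G^{[\log(2/h)]}\big|+|B_{j^*}|<hm.
\end{equation}
So at least $R_h$ votes have been made before time $\zeta$. We have shown that, whp,
\begin{equation}
\label{alt}
\zeta\leq j^*\qquad\text{or}\qquad\big(R_h\leq N\text{ and }R_h<T_n^\vep\big).
\end{equation}
In the first case $N\geq T_n^\vep$. Together with \eqref{budget}, this gives
\begin{equation}
R_h\wedge T_n^\vep\leq N\leq R(m)\wedge T_n\qquad\text{whp}.
\end{equation}
After division by $n^2$, the two bounds converge, jointly with the rescaled walk, to $((1-h)\theta)\wedge T^\vep$ and $\theta\wedge T$. Letting $h,\vep\downarrow0$ and using $u_\infty=Y_N/n$, we obtain Theorem~\ref{thm:outcome}(A). \qed

\subsection{Consensus}
\label{ss:cons}

Consensus requires $T_n\leq R(m)$, so $\limsup_n\prob(\Con\cup\Dis)\leq\prob(T\leq\theta)$. It therefore suffices to prove that $\liminf_n\prob(\Con)\geq\prob(T\leq\theta)$. We keep the notation of Section~\ref{ss:dens}. By \eqref{alt},
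\begin{equation}
\label{exit}
\liminf_{n\to\infty}\prob(\zeta\leq j^*)\geq\lim_{n\to\infty}\prob(T_n^\vep\leq R_h)\geq\prob\big(T\leq(1-h)\theta\big).
\end{equation}
We show that the small minority present at time $\zeta$ is likely to disappear within one unit of time.

\paragraph{Expansion up to time $j^*+1$.}
Our choice of $K$ gives $\Lambda(j^*)\leq\log(4/h)+\tfrac12$ and $j^*\leq1+\vep^{-1}\log(4/h)$. Put
\begin{equation}
r_1=\lceil\log(4/h)\rceil+2,\qquad r_2=\lceil\vep^{-1}\log(4/h)\rceil+2.
\end{equation}
For $t\leq j^*+1$, the graph $G_t$ contains $G^{[r_1]}\setminus B_{j^*}$ whp, by \eqref{sandwich}. It also contains $G^{[r_2]}$, because $\ell_e(t)\leq t\leq r_2$. Since $d/\log n\to\infty$, Lemma~\ref{lem:perc} shows that whp (P1) holds for $r_1$ and $r_2$, for all $S$ with $1\leq|S|\leq n/2$. Fix $\vep'\in(0,\vep)$ and put $c_i=\tfrac14\gamma\e^{-r_i}$. Then whp, for all $t\leq j^*+1$ and $|S|\leq n/2$,
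\begin{equation}
\label{twoexp}
\partial_{G_t}(S)\geq c_1d|S|\quad\text{if }|S|\geq\vep'n,\qquad
\partial_{G_t}(S)\geq c_2d|S|\quad\text{in all cases}.
\end{equation}
The constant $c_1$ does not depend on $\vep$, and $c_2$ does not depend on $\vep'$.

\paragraph{Extinction of the minority.}
On $\{\zeta<\infty\}$, let $Z_t$ be the number of vertices that hold the opinion which is in the minority at time $\zeta$. Then $Z_\zeta\leq\vep n$, and $Z$ jumps up and down by $1$ at rate $aD_t$ each. Being a martingale, it exceeds $n/2$ after time $\zeta$ with probability at most $2\vep$.

Put $\theta'=\tfrac12(\theta\wedge1)$, so that $ad\geq\theta'n$ for large $n$ by \eqref{ad}. For $z\geq1$ we have $\sqrt{z+1}+\sqrt{z-1}-2\sqrt z\leq-\tfrac14z^{-3/2}$. Consequently, as long as
\begin{equation}
\label{goodc}
1\leq Z_t\leq n/2\qquad\text{and}\qquad D_t\geq cdZ_t,
\end{equation}
the drift of $\sqrt{Z_t}$ is at most $-\tfrac14c\theta'\sqrt n$. By optional stopping, a period that starts with $Z\leq yn$ and during which \eqref{goodc} holds has expected length at most $4\sqrt y/(c\theta')$.

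We use two such periods. The first starts at $\zeta$, and ends when $Z<\vep'n$ or when \eqref{goodc} fails with $c=c_1$. If it ends with $Z<\vep'n$, then the second starts at once, and ends when \eqref{goodc} fails with $c=c_2$. By Markov's inequality, their total length exceeds $1$ with probability at most $4\sqrt\vep/(c_1\theta')+4\sqrt{\vep'}/(c_2\theta')$.

Suppose that $\zeta\leq j^*$, that \eqref{twoexp} holds, that $Z$ does not exceed $n/2$, and that the total length is at most $1$. Then the second period takes place and can only end with $Z=0$. At that moment the graph is connected, by \eqref{twoexp}, and it does not change afterwards. Hence \eqref{exit} yields
\begin{equation}
\liminf_{n\to\infty}\prob(\Con)\geq\prob\big(T\leq(1-h)\theta\big)-2\vep-\frac{4\sqrt\vep}{c_1\theta'}-\frac{4\sqrt{\vep'}}{c_2\theta'}.
\end{equation}
Let $\vep'\downarrow0$, then $\vep\downarrow0$, and then $h\downarrow0$. This proves Theorem~\ref{thm:outcome}(B). \qed

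\subsection{Final graph}
\label{ss:final}

Now $G_0$ is complete, so $d=n-1$, $\gamma=\tfrac12$ and $\theta<\infty$. We may assume that $\rho<\tfrac1{20}(u\wedge(1-u))$, and it is enough to prove the theorem with $10\rho$ in place of $\rho$. We first describe the graph at time $j^*$. Write $G^*=G_{j^*}$ and $L=L_{j^*}$. Call a vertex \emph{light} when its degree in $G^*$ is at most $24L$. Let $\mathcal{G}\in\F_{j^*}$ be the event that:
\begin{itemize}
\item[(G1)] $\min\{n-1,\,K/(2(a\wedge1))\}\leq L\leq\min\{n,\,K/(a\wedge1)\}$.
\item[(G2)] $|G^*|\leq12Ln$, and all but at most $\rho n$ vertices are light.
\item[(G3)] Any two disjoint sets of at least $\rho n$ vertices are joined by at least $\rho^2Ln/50$ edges of $G^*$.
\end{itemize}

\begin{lemma}[The graph at time $j^*$]
\label{lem:Gstar}
There is a $K=K(\rho,\vep)$ such that $\prob(\{\zeta=\infty\}\setminus\mathcal{G})\leq\rho$ for all $q$ and all large $n$.
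\end{lemma}

\begin{proof}
On $\{\zeta=\infty\}$ we have $\mu_{j^*}<K$, and (G1) follows from \eqref{geom}. In particular, $L\geq K/2$. Work on $\mathcal{P}\cap\mathcal{N}$, where $|B_{j^*}|\leq2Ln\exp(-(K/2)^{1/9})$. By \eqref{rpm} and (P2), for $K$ large,
\begin{equation}
\sum_x(\deg_{G^*}(x)-23L)_+\leq\rho Ln,
\end{equation}
which implies (G2).

For a given $r$, the Chernoff bound shows that any two disjoint sets of at least $\rho n$ vertices are joined by at least $\tfrac12\rho^2n^2\e^{-r}$ edges of $G^{[r]}$, except with probability $4^n\exp(-\tfrac18\rho^2n^2\e^{-r})$. For $K$ large, the sum of these probabilities over all $r\in\N_0$ with $d\e^{-r}\geq K/50$ tends to $0$. For $r=r_+$ the number of edges is at least $\rho^2Ln/41$. Removing $B_{j^*}$, we get (G3) from \eqref{rpm}.
\end{proof}

\paragraph{Stubborn vertices.}
From any stopping time onwards, we can generate the process by giving each edge its own i.i.d.\ list of outcomes (vote or deletion), to be used at its successive selections. Call an edge \emph{mute} when its first outcome is a deletion. This happens independently for different edges, with probability $1-q\geq\e^{-2a}$. Call a vertex \emph{stubborn} when all its edges are mute. A stubborn vertex never changes its opinion again, and an edge between two agreeing stubborn vertices is never deleted.

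\begin{proof}[Proof of Theorem~\ref{thm:final}(A)]
The event $\{T_n^\vep>R(m)\}$ is contained in $\Seg\cap\{\zeta=\infty\}$, and its probability tends to $\prob(T^\vep>\theta)$. By Theorem~\ref{thm:outcome}(B), we can therefore fix $\vep$ such that $\prob(\Seg\cap\{\zeta<\infty\})\leq\rho$ for large $n$. Choose $K$ as in Lemma~\ref{lem:Gstar}, and condition on $\F_{j^*}$, on the event $\mathcal{G}$. Since $q_*<1$, both $a$ and $a\wedge1$ are of order $q$. By (G1), $Ln$ is of order $M_n$ and $aL$ is bounded. The upper bound now follows from (G2).

Let $F$ be the set of edges of $G^*$ whose endpoints are light and agree at time $j^*$. The majority opinion is held by at least $(\tfrac12-\rho)n$ light vertices, so (G3) gives $|F|\geq\rho^2Ln/50$. Let $X$ count the edges in $F$ with two stubborn endpoints. Then $|G_\infty|\geq X$, and the conditional mean of $X$ is at least $\e^{-96aL}|F|$, which is of order $Ln$. Changing whether a single edge is mute changes $X$ by at most $48L$. By the Efron--Stein inequality, the conditional variance of $X$ is at most $q(48L)^2|G^*|=O(L^2n)$. Chebyshev's inequality gives the lower bound.
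\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:final}(B)]
Take $\vep=\tfrac12(u\wedge(1-u))$ and $K=K(\rho,\vep)$. If $q_0$ is small, then so is $\theta$, and for large $n$ we have $\max_{k\leq R(m)}|Y_k/n-u|\leq\rho$ with probability at least $1-\rho$. On this event $\zeta=\infty$ and $|u_\infty-u|\leq\rho$. Condition on $\F_{j^*}$, on the event $\mathcal{G}$, and restart the process from time $0$ with fresh lifetimes. We may assume that $a\leq1$, so that $aL\leq K$.

\emph{Step 1: a quiet time.}
Put $\lambda=\tfrac12\rho^2\e^{-48K}$, and let $t^*$ be the first time at which $aD_t\leq\lambda n$. The expectation of $\int_0^\infty D_t\,\dd t$ is the expected number of deletions, which is at most $12Ln$. Hence $\expec[t^*]\leq12K/\lambda$. With probability at least $1-\rho$, we have $t^*\leq t_0=12K/(\lambda\rho)$.

\emph{Step 2: few vertices change their opinion after $t^*$.}
Let $V_0$ be the set of vertices with opinion $0$ at time $t^*$. Edges inside $V_0$ give no drift to the number of $1$'s in $V_0$. Each of the $D_{t^*}$ edges leaving $V_0$ raises this number at rate at most $a$ while it is present and discordant, and the expected duration of this is at most $1$. So the expected final number of $1$'s in $V_0$ is at most $aD_{t^*}\leq\lambda n$. The same holds for the number of $0$'s outside $V_0$.

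When a light vertex first changes its opinion after $t^*$, it is stubborn from then on with conditional probability at least $\e^{-48aL}\geq\e^{-48K}$. Hence the expected number of light vertices that change at all after $t^*$ is at most $2\e^{48K}\lambda n=\rho^2n$. For $i\in\{0,1\}$, let $U_i$ be the set of vertices that hold opinion $i$ at all times $t\geq t^*$. By Markov's inequality and (G2), $|U_0\cup U_1|\geq(1-2\rho)n$ with probability at least $1-\rho$. All edges of $G_{t^*}$ inside $U_i$ survive.

\emph{Step 3: the two components.}
If $t^*\leq t_0$, then $G_{t^*}$ contains the graph $H$ formed by the edges of $G^*$ whose fresh lifetime exceeds $t_0$. By (G3), any two disjoint sets of at least $\rho n$ vertices are joined in $H$, except with probability
\begin{equation}
4^n\exp\big(-\e^{-t_0}\rho^2Ln/50\big).
\end{equation}
Since $t_0$ does not depend on $q$, (G1) shows that this tends to $0$ when $q_0$ is small enough.

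Suppose that $H$ has this property, and consider the subgraph it induces on $U_i$. If some component has at least $\rho n$ vertices, then fewer than $\rho n$ vertices of $U_i$ lie outside it. Otherwise $|U_i|<3\rho n$, since else the components could be split into two groups of at least $\rho n$ vertices each. In both cases the largest component misses fewer than $3\rho n$ vertices of $U_i$. So, for each $i$, some component of $G_\infty$ contains all but $5\rho n$ of the vertices with final opinion $i$. Since $|u_\infty-u|\leq\rho$, the claim follows.
\end{proof}

\appendix

\section{Regularity of percolation}
\label{appA}

\begin{proof}[Proof of Lemma~\ref{lem:perc}]
Let $|S|=k\in[\eta n,n/2]$. Then $\partial_{G^{[r]}}(S)$ is binomial with mean at least $\gamma Lk$, so it is smaller than $\tfrac12\gamma Lk$ with probability at most $\e^{-\gamma Lk/8}$. There are at most $(\e/\eta)^k\leq\e^{\gamma Lk/16}$ such sets. Summing over $k\geq1$, we see that (P1) fails with probability at most $2\e^{-\gamma L/16}$.

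Each degree in $G^{[r]}$ is binomial with mean at most $L$. Since $y_+\leq\e^y$, we have $\expec[(\deg(x)-3L)_+]\leq\e^{(\e-1)L-3L}\leq\e^{-L}$. By Markov's inequality, (P2) fails with probability at most $\e^{-L}/\eta\leq\e^{-\gamma L/16}$.
\end{proof}

\section{Mixing without dynamics}
\label{appB}

We follow the standard proof of Cheeger's inequality (see e.g.\ \cite[Chapter 13]{LP}), keeping track of the defect $b$.

\begin{proof}[Proof of Lemma~\ref{lem:mix}]
For $f\colon V\to[0,1]$, write $\mathcal{E}(f)=\sum_{\{x,y\}\in G}(f(x)-f(y))^2$ and $\|f\|^2=\sum_xf(x)^2$. Let $M$ be a median of $f$, and let $g$ be $(f-M)_+$ or $(M-f)_+$. Apply the second inequality in \eqref{defect} to $S=\{g^2>v\}$ and integrate over $v\in[0,1]$. This gives
\begin{equation}
L\|g\|^2\leq A\sum_{\{x,y\}\in G}|g(x)^2-g(y)^2|+ALb.
\end{equation}
Each summand is at most $A^2(g(x)-g(y))^2+(g(x)^2+g(y)^2)/(2A^2)$. The first inequality in \eqref{defect} gives $\sum_x\deg_G(x)g(x)^2\leq AL(\|g\|^2+b)$. Since $\mathcal{E}(g)\leq\mathcal{E}(f)$, we get
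\begin{equation}
L\|g\|^2\leq A^3\mathcal{E}(f)+\tfrac12L(\|g\|^2+b)+ALb.
\end{equation}
Add the resulting bounds for the two choices of $g$. With $\bar f$ the mean of $f$, this yields
\begin{equation}
\|f-\bar f\|^2\leq\|f-M\|^2\leq6A^3\big(\mathcal{E}(f)/L+b\big).
\end{equation}
The function $P^G_w\sigma$ takes values in $[0,1]$ and has mean $\bar\sigma$. So $\varphi(w)=\|P^G_w\sigma-\bar\sigma\|^2$ satisfies $\varphi(0)\leq n$ and
\begin{equation}
\varphi'(w)=-2a\,\mathcal{E}(P^G_w\sigma)\leq-2aL\Big(\frac{\varphi(w)}{6A^3}-b\Big).
\end{equation}
Integrating this inequality gives the claim.
\end{proof}

\end{document}
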